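# Paradox without Liar or Yablo: Embedding Non-Ground Logic Programs into Acyclic, Yablo-Free Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of definitions can be inconsistent because of a cycle, as in the Liar paradox, or because of an infinite sequence of statements that each refer to all later ones, as in Yablo's paradox. Beringer and Schindler conjectured that every paradox contains one of these patterns. Walicki made the corresponding conjecture for kernels of infinite digraphs. We refute both conjectures with a logic program of ten rules. Its ground dependency graph is acyclic, no two of its atoms dominate a common ray, and it has no supported model. The construction resembles the device of restricting rules to named individuals, known from embeddings of logic programs into autoepistemic logic. We then embed every normal program faithfully into programs of this kind. Finally, we show that the conjectures do hold for countable acyclic graphs with countably many ends, and that for uncountable graphs even the absence of all dominated rays does not guarantee a kernel.

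## 1. Introduction

Logic programs, autoepistemic theories and sentences with a truth predicate all make the truth of some statements depend on that of others. Sometimes no assignment of truth values respects all these dependencies. A basic question in each of these fields is which patterns of reference make this possible. Two patterns are well known.

**Example 1.1.** The Liar is the rule $p\leftarrow \mathit{not}\ p$. Yablo's [1993] paradox is the ground program

$$y_n\leftarrow \mathit{not}\ \ell_n,\qquad \ell_n\leftarrow y_m\qquad(n<m).$$

It makes $y_n$ true exactly if all later $y_m$ are false, which is impossible. No atom depends on itself. Instead, there is an infinite path containing infinitely many atoms that each have infinitely many independent routes to that path. We call such a path a *Yablo ray*.

Following Cook [2004], Rabern et al. [2013] asked for a description of the *dangerous* graphs, those that can carry an inconsistent system of definitions. Two conjectures say that Example 1.1 is exhaustive. The terms in them are defined in Section 2.

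**Conjecture A** [Beringer and Schindler 2017]. Every dangerous acyclic graph has a finitary Yablo minor.

**Conjecture B** [Walicki 2019]. Every graph without odd cycles and without Yablo rays has a kernel.

Conjecture B would generalize the classical theorem of Richardson [1953]. Walicki proved it for graphs with finitely many ends.

Our construction resembles an idea of de Bruijn et al. [2008]. Over an open domain, a rule may fire because of an individual that has no name. Two of their embeddings of normal programs into autoepistemic logic prevent this by guarding rule bodies with modal atoms, which hold only of named individuals.

The same difficulty arises if one tries to remove the Yablo ray from Example 1.1. The infinitely many references of $\ell_n$ can be replaced by a chain of atoms, each saying "there is a witness here or further on". But the whole chain may then be true with no witness at any named position. We therefore guard the chain by an atom which holds only if a bound for the search has a name. The guard needs infinitely many references itself. The decisive step is to obtain each bound from a separate copy of the whole construction, so that no two guards dominate the same ray.

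The paper makes three contributions.

1. We refute both conjectures by a finite program and a computable graph (Theorem 4.4 and Corollary 4.5).
2. We embed all normal programs faithfully into programs with neither cycles nor Yablo rays (Theorem 4.8). Excluding both patterns thus costs no expressive power.
3. We delimit the counterexamples. A countable acyclic one must have continuum many ends (Theorem 5.1). With infinite rule bodies, no dominated ray is needed at all (Theorem 5.2).

Section 2 fixes terminology, and Section 3 relates programs to kernels. Section 4 contains the counterexample and the embedding, and Section 5 the delimiting results. Applications and related work follow in Sections 6 and 7. The proofs for Section 5 are in the appendix.

## 2. Preliminaries

### 2.1 Graphs and Networks

Graphs are directed and may be infinite. $N(v)$ is the set of out-neighbours of $v$. Paths and cycles are directed, and a path may have length 0. A *ray* is an infinite path $v_0\to v_1\to\cdots$. Two rays have the same *end* if the same vertices have paths to them.

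A *fan* from $v$ to a ray $R$ is a set of paths from $v$ to $R$, any two of which share only $v$. If there is an infinite such fan, then $v$ *dominates* $R$. We use two immediate facts:

- A dominating vertex has infinite out-degree.
- If a finite set not containing $v$ meets every path from $v$ to some tail of $R$, then $v$ does not dominate $R$.

A *Yablo ray* is a ray that contains infinitely many vertices dominating it.

A *finitary Yablo minor* consists of pairwise disjoint finite vertex sets $B_0,B_1,\dots$ and edges $e_{ij}$ from $B_i$ to $B_j$ for all $i<j$. For $h<i<j$, a path inside $B_i$ must lead from the target of $e_{hi}$ to the source of $e_{ij}$. Subdivisions of the graph $(\mathbb N,<)$ are a special case.[^1]

**Definition 2.1.** A graph is *plain* if it is acyclic and every ray is dominated by at most one vertex.

**Lemma 2.2.** *A plain graph has no Yablo ray and no finitary Yablo minor.*

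*Proof.* The first claim is immediate. Given a minor, join $e_{01},e_{12},\dots$ inside the sets $B_i$ to obtain a ray $R$. Since $B_i$ is finite, some $v_i\in B_i$ is the source of $e_{ij}$ for infinitely many $j$. Continue each of these edges inside $B_j$ to the source of $e_{j,j+1}$. This gives an infinite fan from $v_i$ to $R$. Hence all the $v_i$ dominate $R$. ∎

A *network* on a graph with vertex set $V$ assigns to each vertex $v$ a function $F_v:\{0,1\}^{N(v)}\to\{0,1\}$. A *solution* is a map $x:V\to\{0,1\}$ with $x(v)=F_v(x|_{N(v)})$ for all $v$. The graph is *safe* if every network on it has a solution, and *dangerous* otherwise.

A *kernel* is a set $K\subseteq V$ such that $v\in K$ iff $N(v)\cap K=\emptyset$. Kernels are the solutions of one particular network, so a graph without a kernel is dangerous.

### 2.2 Logic Programs

A *normal program* $P$ is a set of rules

$$h\leftarrow b_1,\dots,b_m,\ \mathit{not}\ c_1,\dots,\mathit{not}\ c_n,$$

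whose atoms may contain variables and function symbols. Its grounding $gr(P)$ consists of all instances over the ground terms of $P$. We identify the numeral $s^j(0)$ with $j\in\mathbb N$.

A set $M$ of ground atoms is a *supported model* if it consists exactly of the heads of those rules in $gr(P)$ whose bodies are true in $M$. The *reduct* $P^M$ arises from $gr(P)$ by deleting each rule with some $c_i\in M$ and dropping the negative literals from the others. $M$ is *stable* if it is the least model of $P^M$ [Gelfond and Lifschitz 1988]. Stable models are supported.

The *dependency graph* $G(P)$ has the ground atoms as vertices, with an edge from the head of each rule in $gr(P)$ to each of its body atoms. The supported models are the solutions of a network on $G(P)$. We call $P$ *plain* if $G(P)$ is plain.

## 3. Programs and Kernels

Translations between propositional theories and kernels are standard [Cook 2004; Bezem et al. 2012]. We need one that creates no new domination. In this section $P$ is a ground program, and rule bodies may be infinite.

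The graph $\Gamma(P)$ has vertices $a$ and $\bar a$ for each atom $a$, and a vertex $\rho$ for each rule $\rho$. Its edges are:

- $a\to\bar a$;
- $\bar a\to\rho$, if $a$ is the head of $\rho$;
- $\rho\to\bar b$, if $b$ is a positive body atom of $\rho$;
- $\rho\to c$, if $c$ is a negated body atom of $\rho$.

Let $\pi$ send $a$, $\bar a$ and all rules with head $a$ to $a$. These vertices form the *fibre* of $a$.

**Proposition 3.1.** *Let $G(P)$ be acyclic.*

1. *If $\Gamma(P)$ has a kernel, then $P$ has a supported model.*
2. *$\Gamma(P)$ is acyclic. If $v$ dominates a ray $R$ in $\Gamma(P)$, then $\pi(v)$ dominates the ray $\pi(R)$ in $G(P)$.*
3. *If $P$ is plain and its bodies are finite, then $\Gamma(P)$ is plain.*

*Proof.* (1) Let $K$ be a kernel and $M$ the set of atoms in it. Then $\bar a\in K$ iff $a\notin M$. Hence $\rho\in K$ iff the body of $\rho$ is true in $M$. Finally, $a\in M$ iff $\bar a\notin K$, which holds iff some rule with head $a$ is in $K$.

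(2) An edge either lies within a fibre or projects to an edge of $G(P)$. Fibres are acyclic, so $\Gamma(P)$ is acyclic. A path meets each fibre in a segment of at most three vertices. Thus $\pi(R)$, with repetitions removed, is a ray.

Take an infinite fan from $v$ to $R$. At most three of its paths end in any one fibre. Discard those ending in the fibre of $v$. A path that enters and leaves the fibre of $a$ contains $\bar a$. Hence each fibre other than that of $v$ meets at most four paths of the fan. We can therefore choose, one at a time, infinitely many paths of which no two meet a common fibre other than that of $v$. Their projections form a fan.

(3) With finite bodies, only $\bar a$ can have infinite out-degree in the fibre of $a$. Now apply (2). ∎

## 4. Embedding into Plain Programs

We first construct one inconsistent plain program. It then serves as the constraint mechanism of a general embedding.

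### 4.1 A Plain Program without Supported Models

**Definition 4.1.** The program $P_\star$ has the function symbols $0$, $s$, $f$ and the rules

$$
\begin{array}{ll}
\mathit{nat}(0),\qquad \mathit{nat}(s(j))\leftarrow \mathit{nat}(j), & (1)\\[2pt]
\mathit{one}(w,s(j))\leftarrow \mathit{one}(w,j),\qquad \mathit{one}(w,s(j))\leftarrow r(w,j), & (2)\\[2pt]
\mathit{two}(w,s(j))\leftarrow \mathit{two}(w,j),\qquad \mathit{two}(w,s(j))\leftarrow \mathit{one}(w,j),\,r(w,j), & (3)\\[2pt]
\mathit{named}(w)\leftarrow \mathit{nat}(j),\,\mathit{two}(w,j), & (4)\\[2pt]
\mathit{seen}(w,n,j)\leftarrow \mathit{named}(f(w,n)),\,\mathit{not}\ \mathit{two}(f(w,n),j),\,r(w,j), & (5)\\[2pt]
\mathit{seen}(w,n,j)\leftarrow \mathit{named}(f(w,n)),\,\mathit{not}\ \mathit{two}(f(w,n),j),\,\mathit{seen}(w,n,s(j)), & (6)\\[2pt]
r(w,n)\leftarrow \mathit{not}\ \mathit{seen}(w,n,s(n)). & (7)
\end{array}
$$

Think of $w$ as a node of a tree whose children are the terms $f(w,n)$. Each node carries the bits $r(w,0),r(w,1),\dots$, and it names a number, the position of its second true bit. Bit $n$ says that no later bit is true up to the number named by child $n$.

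**Lemma 4.2.** *$P_\star$ is plain.*

*Proof.* A $\mathit{nat}$ atom has edges only to $\mathit{nat}$ atoms with a smaller argument. These atoms lie on no cycle and reach no ray, so we ignore them. Call the first argument of any other atom its *address*. An edge either keeps the address $w$, or it leaves an atom $\mathit{seen}(w,n,\cdot)$ and changes the address to $f(w,n)$. A cycle would therefore have a single address.

At a fixed address, edges never go backwards in the order

$$\mathit{named},\quad \mathit{two},\quad \mathit{one},\quad \{r,\mathit{seen}\}.$$

Among $\mathit{one}$ and $\mathit{two}$ atoms, the last argument shrinks along each edge. Let $|t|$ be the number of leading symbols $s$ in a term $t$. Give $\mathit{seen}(w,n,t)$ the weight $2|t|$, and $r(w,t)$ the weight $2|t|+1$. Among these atoms, the weight grows along each edge. So $G(P_\star)$ is acyclic.

Only rule (4) has a variable that is missing from its head. A dominating vertex is thus of the form $\mathit{named}(w)$. Suppose it dominates $R$. We show that almost all vertices of $R$ have address $w$, so that $R$ determines $w$.

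Suppose not. Since $\mathit{named}(w)$ reaches $R$, there is a term $n$ such that all addresses on some tail of $R$ lie in the subtree rooted at $f(w,n)$. Every path from $\mathit{named}(w)$ to this tail passes through an atom $\mathit{seen}(w,n,\cdot)$. The only edge entering the set of these atoms from outside starts at $r(w,n)$. So all these paths contain $r(w,n)$, which contradicts domination. ∎

Let $W$ be the least set of terms that contains $0$ and contains $f(w,n)$ whenever $w\in W$ and $n\in\mathbb N$. For a supported model $M$ and $w\in W$, put

$$X_w=\{j\in\mathbb N: r(w,j)\in M\}.$$

Let $k(w)$ be the second smallest element of $X_w$, or $-1$ if $|X_w|<2$.

**Lemma 4.3.** *For every supported model of $P_\star$, every $w\in W$ and every $n\in\mathbb N$,*

$$n\in X_w\iff \text{there is no } j\in X_w \text{ with } n<j\le k(f(w,n)).\tag{8}$$

*Proof.* By induction on terms, $\mathit{nat}$ holds exactly of the numerals. Let $u\in W$. By induction on $j\in\mathbb N$, the atoms $\mathit{one}(u,j)$ and $\mathit{two}(u,j)$ hold iff $X_u$ has at least one, respectively two, elements below $j$. Hence $\mathit{named}(u)$ holds iff $|X_u|\ge2$. It follows that

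$$\mathit{named}(u)\in M \text{ and } \mathit{two}(u,j)\notin M\iff j\le k(u).$$

Write $k=k(f(w,n))$ and let $j>n$. By (5) and (6), $\mathit{seen}(w,n,j)$ is false if $j>k$. If $j\le k$, it holds iff $r(w,j)$ or $\mathit{seen}(w,n,j+1)$ holds. By downward induction, $\mathit{seen}(w,n,j)$ holds iff $X_w$ meets the interval $[j,k]$. Rule (7) now gives (8). ∎

With infinite bounds, (8) would be Yablo's paradox. With finite bounds, it forces the number named by $w$ to exceed one of them.

**Theorem 4.4.** *The plain program $P_\star$ has no supported model, and hence no stable model.*

*Proof.* Suppose it has one. Each $X_w$ is infinite, since otherwise (8) would put into $X_w$ a number greater than all its elements. Thus $k(w)\in\mathbb N$ for all $w\in W$.

Choose $w\in W$ with $k(w)$ least, and let $p=\min X_w$. Then $k(w)\in X_w$ and $p<k(w)$. Since $p\in X_w$, condition (8) gives $k(w)>k(f(w,p))$. This contradicts the choice of $w$. ∎

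**Corollary 4.5.** *There is a computable plain graph without a kernel. Conjectures A and B are false, even for countable acyclic graphs.*

*Proof.* Take $\Gamma(gr(P_\star))$, and apply Theorem 4.4, Proposition 3.1 and Lemma 2.2. ∎

The guard is essential.

**Example 4.6.** Delete $\mathit{named}(f(w,n))$ from (5) and (6). Then all $\mathit{seen}$ atoms, together with the atoms $\mathit{nat}(j)$ for $j\in\mathbb N$, form a supported model. Every search succeeds, although no $r$ atom is true. This is the unnamed witness described in the introduction.

### 4.2 Embedding Arbitrary Normal Programs

Let $P$ be a finite normal program that shares no symbols with $P_\star$. The embedding follows the usual guess-and-check scheme. Guesses are made by rays in place of even cycles, and wrong guesses are rejected by $P_\star$ in place of an odd cycle. We abbreviate $\mathit{dom}(x_1),\dots,\mathit{dom}(x_k)$ by $\mathit{dom}(\bar x)$.

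**Definition 4.7.** The program $\tau(P)$ consists of the following rules, where all auxiliary predicates are new.

(a) For each function symbol $g$ of $P$, constants included, the rule $\mathit{dom}(g(\bar x))\leftarrow\mathit{dom}(\bar x)$.

(b) For each predicate $p$ of $P$, the rules

$$
\begin{array}{ll}
p^G(\bar x,i)\leftarrow \mathit{dom}(\bar x),\,\mathit{nat}(i),\,\mathit{not}\ p^G(\bar x,s(i)),\qquad & p(\bar x)\leftarrow p^G(\bar x,0),\\[2pt]
p^D(\bar x,s(i))\leftarrow p^D(\bar x,i), & p^L(\bar x)\leftarrow p^D(\bar x,i),\\[2pt]
\mathit{bad}\leftarrow p(\bar x),\,\mathit{not}\ p^L(\bar x), & \mathit{bad}\leftarrow p^L(\bar x),\,\mathit{not}\ p(\bar x).
\end{array}
$$

(c) For each rule $h(\bar t)\leftarrow b_1(\bar t_1),\dots,b_m(\bar t_m),\mathit{not}\ c_1,\dots,\mathit{not}\ c_n$ of $P$ with variables $\bar x$, the rule

$$h^D(\bar t,s(i))\leftarrow \mathit{dom}(\bar x),\,\mathit{nat}(i),\,b_1^D(\bar t_1,i),\dots,b_m^D(\bar t_m,i),\,\mathit{not}\ c_1,\dots,\mathit{not}\ c_n,$$

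where $i$ is a new variable.

(d) The rules of $P_\star$, with $\mathit{bad}$ added to the body of (7).

The embedding is computable in polynomial time, and it commutes with unions of programs over the same signature.

**Theorem 4.8.** *The program $\tau(P)$ is plain, and its supported models are stable. Restriction to the atoms of $P$ is a bijection from these models to the stable models of $P$.*

*Proof.* Call the atoms with predicate $\mathit{one}$, $\mathit{two}$, $\mathit{named}$, $\mathit{seen}$ or $r$ *tree atoms*. Edges never go backwards in the following order of groups:

$$\text{tree atoms},\quad \mathit{bad},\quad \text{all } p^L,\quad \text{all } p^D,\quad \text{all } p,\quad \text{all } p^G,\quad \mathit{dom}\text{ and }\mathit{nat}.$$

Among $p^D$, $\mathit{dom}$ or $\mathit{nat}$ atoms, the last argument shrinks along each edge. Among $p^G$ atoms, it grows. The proof of Lemma 4.2 applies to the tree atoms, and the other groups have no internal edges. So the graph is acyclic, and every ray is of one of two kinds.

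- The ray consists of tree atoms. So do all paths leading to it, and the proof of Lemma 4.2 shows that at most one vertex dominates it.
- The ray has a tail of atoms $p^G(\bar t,\cdot)$, for fixed $p$ and $\bar t$. These atoms have finite out-degree, and every path to them from another atom contains $p^G(\bar t,0)$. So no vertex dominates the ray.

Thus $\tau(P)$ is plain.

Let $M$ be a supported model. By induction on terms, $\mathit{dom}$ holds exactly of the ground terms of $P$, and $\mathit{nat}$ exactly of the numerals. For a tuple $\bar t$ of terms of $P$, the values of $p^G(\bar t,0),p^G(\bar t,1),\dots$ alternate. All other $p^G$ atoms are false. The $p^G$ atoms are therefore determined by the restriction $I$ of $M$ to the atoms of $P$, and their rules allow every $I$.

By induction on $i$, the atom $p^D(\bar t,i)$ holds iff $i$ is a numeral and $p(\bar t)$ is derivable from $P^I$ in at most $i$ rounds. So the $p^L$ atoms describe the least model of $P^I$, and $\mathit{bad}\in M$ iff $I$ is not stable.

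If $\mathit{bad}\in M$, the proofs of Lemma 4.3 and Theorem 4.4 give a contradiction. Hence $I$ is stable and all $r$ atoms are false. Then all $\mathit{one}$, $\mathit{two}$ and $\mathit{named}$ atoms are false, and the guard makes all $\mathit{seen}$ atoms false. Thus $I$ determines $M$.

Conversely, for stable $I$ the interpretation just described is a supported model. It contains no tree atom, and the edges between $p^G$ atoms come from negative literals. Positive dependency among its atoms is therefore well-founded. By induction along this relation, each of its atoms is derivable from the reduct. So the model is stable. ∎

Marek et al. [1994] showed that the set of finite normal programs with a stable model is $\Sigma^1_1$-complete. This gives the following.

**Corollary 4.9.** *Existence of a stable model, and existence of a supported model, are $\Sigma^1_1$-hard already for finite plain programs.*

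## 5. Limits of the Counterexamples

The graph $G(P_\star)$ has continuum many ends, arising from the branches of its tree of addresses. This cannot be avoided.

**Theorem 5.1.** *A countable acyclic graph with no Yablo ray and fewer than $2^{\aleph_0}$ ends is safe.*

In particular, such a graph has a kernel, and every program with such a dependency graph has a supported model. For countable acyclic graphs, this extends Walicki's theorem from finitely many to countably many ends, and from kernels to arbitrary networks. By Corollary 4.5, the bound on the number of ends is optimal.

One might instead try to repair the conjectures by forbidding domination altogether. Using the axiom of choice, we show that this fails as well.

**Theorem 5.2.** *There is a dangerous countable acyclic graph in which no vertex dominates a ray. There is also an acyclic graph of size at most $2^{\aleph_0}$ with no dominated ray and no kernel.*

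## 6. Applications

**Theories of truth.** Conjecture A was proposed for sentences of arithmetic with a truth predicate, so it matters that the graph of Corollary 4.5 is computable. The recursion theorem yields sentences $\varphi_v$, each stating that no $\varphi_u$ with $u\in N(v)$ is true. The proof of Theorem 4.4 uses only atoms reachable from $\mathit{named}(0)$. Hence the sentences reachable from the single sentence $\varphi_{\mathit{named}(0)}$ admit no consistent assignment of truth values, although their reference graph is plain.

**Autoepistemic logic.** De Bruijn et al. [2008] prove, for each of their embeddings $\tau_{HP}$, $\tau_{EB}$ and $\tau_{EH}$, that the stable models of a normal program are exactly the sets of objective ground atoms in the consistent stable expansions of its image. The three images of $P_\star$ therefore have no consistent stable expansion. Composing these embeddings with $\tau$ gives faithful embeddings of all normal programs that pass through plain programs only.

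## 7. Related Work

The conjectures are restated here in our own terminology. The literature on them is cited from memory, and no proof in this paper relies on it.

### 7.1 Existence of Kernels and Models

Richardson [1953] showed that a graph without odd cycles has a kernel if it is rayless or has finite out-degrees. The closest earlier work is that of Walicki [2019]. His theorem on finitely many ends allows even cycles and uncountable graphs, so Theorem 5.1 does not subsume it. His later preprint *There are only two paradoxes* announces a proof of the general statement. Corollary 4.5 shows that this statement, in the form of Conjecture B, does not hold. Bezem et al. [2012] proved $\Sigma^1_1$-completeness of kernel existence for unrestricted computable graphs.

Fages [1994] gave conditions on the dependency graph that guarantee stable models, and he observed that infinite positive chains can destroy them. Under the stable semantics such a chain acts as an infinite disjunction, while under the supported semantics it does not, as Example 4.6 illustrates. The conjectures concern the latter reading, which is why Theorem 4.4 has to exclude supported models.

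### 7.2 Patterns of Paradox

Cook [2004] connected Yablo-like paradoxes with kernels. Rabern et al. [2013] studied dangerous graphs for infinitary propositional languages, and Beringer and Schindler [2017] developed the theory for arithmetic. The proof of Theorem 5.2 lets infinitely many vertices agree on information that depends only on the tail of a sequence. This device is familiar from infinite hat problems [Hardin and Taylor 2008].

## 8. Conclusion

The Liar and Yablo's paradox do not exhaust the patterns of paradox. A search guarded by a named bound can replace Yablo's unbounded reference, and a tree of such searches is inconsistent by infinite descent. Programs avoiding both classical patterns are as expressive as all normal programs.

Two questions remain open. We do not know whether every *countable* acyclic graph with no dominated ray has a kernel. Nor do we have a full description of the dangerous graphs. Any such description must cover the graphs of Theorems 4.4 and 5.2.

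## Appendix: Proofs of Section 5

In Lemmas A.1–A.3, graphs are countable and acyclic. We identify vertex sets with the subgraphs they induce. If $X$ is safe, then the equations at $X$ can be satisfied for any given values outside $X$. Subsets of safe sets are safe.

Let $D(v)$ be the set of proper descendants of $v$, and call $D[v]=D(v)\cup\{v\}$ the *cone* of $v$. A set is *closed* if no edge leaves it. It is *convex* if it contains every path between two of its members. A *root* of a set is a member that reaches all members. Finally, $A(v,S)$ is the set of vertices reachable from $N(v)$ by paths that avoid $S$.

**Lemma A.1.** *Let a graph be partitioned into safe sets $X_\xi$, indexed by ordinals, such that edges from $X_\xi$ lead only to sets $X_\eta$ with $\eta\le\xi$. Then the graph is safe. In particular, any union of safe closed sets is safe.*

*Proof.* Solve the sets $X_\xi$ in order. For a union, well-order its members and remove from each the union of the earlier ones. ∎

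**Lemma A.2.** *If every vertex $v$ has a finite set $S_v$ such that $A(v,S_v)$ is safe, then the graph is safe.*

*Proof.* Fix a network and enumerate the vertices as $v_0,v_1,\dots$. Put

$$A_n=A(v_n,S_{v_n})\cup\{v_n\},\qquad B_n=A_n\setminus\bigcup_{m<n}A_m,\qquad T_n=\bigcup_{m\le n}S_{v_m}.$$

The sets $B_n$ partition the graph, and they are safe by Lemma A.1. Edges from $B_n$ lead into $B_0\cup\dots\cup B_n\cup T_n$.

For each $w\in B_n$ we define a function $g_w$ of the values on the finite set $T_n\cap D(w)$. For $X\subseteq T_n$, let

$$C_X=\{w\in B_n: T_n\cap D(w)=X\}.$$

We proceed by recursion on $n$ and, for fixed $n$, on $|X|$. Let $u\notin C_X$ be an out-neighbour of a vertex in $C_X$. There are two cases.

1. $u\in T_n$. Then $u\in X$.
2. $u\notin T_n$. Then either $u\in B_m$ for some $m<n$, or $u\in C_Y$ for some $Y\subsetneq X$. So $g_u$ is already defined and depends only on values in $X$.

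Given $b:X\to\{0,1\}$, assign to $u$ the value $b(u)$ in case 1 and $g_u(b)$ in case 2. Since $C_X$ is safe, its equations can be satisfied with these outside values. Choose one way of doing so, and let $g_w(b)$ be the resulting value at $w\in C_X$.

Each $g_w$ depends on finitely many proper descendants of $w$. By acyclicity, any finite set of the equations $x(w)=g_w(x)$ is satisfiable. By compactness, some $x$ satisfies them all. For each set $C_X$, take $b=x|_X$. The outside values used above are then those of $x$, and $x|_{C_X}$ is the chosen assignment. Hence $x$ solves the original network. ∎

**Lemma A.3.** *A dangerous graph $H$ without a Yablo ray has dangerous convex subsets $H_0$ and $H_1$, each with a root, such that no path leads from $H_1$ to $H_0$.*

*Proof.* Let $U$ be the union of all safe closed subsets of $H$. By Lemma A.1, $U$ is safe. So $H\setminus U$ is nonempty, and it is convex because $U$ is closed. If a cone of $H\setminus U$ were safe, its union with $U$ would be a larger safe closed set. Replacing $H$ by $H\setminus U$, we may thus assume that every cone is dangerous. In particular, every vertex has an out-neighbour.

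Call $v$ *bounded* if there are a finite set $S_v$ and a vertex $t_v$ with $A(v,S_v)\cap D[t_v]=\emptyset$. We claim that some cone consists of bounded vertices.

Suppose not. We build a ray through unbounded vertices $v_0,v_1,\dots$. Assume that the path built so far ends in $v_n$. For $i=0,\dots,n$ in turn, let $t$ be its current endpoint. Since $v_i$ is unbounded, there is a path $Q_{i,n}$ from $N(v_i)$ to $D[t]$ that avoids all previously chosen paths $Q_{i',n'}$. Extend the current path from $t$ to the endpoint of $Q_{i,n}$. After these steps, extend it by at least one edge to an unbounded vertex $v_{n+1}$.

By acyclicity, the result is a ray. For each $i$, the paths $Q_{i,n}$ with $n\ge i$, each preceded by $v_i$, form an infinite fan to it. So it is a Yablo ray. This contradiction proves the claim.

A cone of bounded vertices is dangerous, like every cone. By Lemma A.2, it contains a vertex $v$ for which $A(v,S_v)$ is dangerous. Put

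$$H_0=D[v]\setminus D[t_v],\qquad H_1=D[t_v].$$

The set $H_0$ contains $A(v,S_v)$, so it is dangerous and in particular nonempty. It therefore contains $v$, which is a root. The set $H_1$ is dangerous with root $t_v$. Since cones are closed, both sets are convex and no path leads from $H_1$ to $H_0$. ∎

*Proof of Theorem 5.1.* Let $G$ be countable, acyclic and dangerous, with no Yablo ray. Starting from $G$ and iterating Lemma A.3, we obtain dangerous convex sets $H_\sigma$ for all finite binary words $\sigma$. They satisfy $H_{\sigma0},H_{\sigma1}\subseteq H_\sigma$. By convexity, no path of $G$ leads from $H_{\sigma1}$ to $H_{\sigma0}$.

For nonempty $\sigma$, let $r_\sigma$ be the root of $H_\sigma$. Then $r_{\sigma1}\ne r_\sigma$, since only the latter reaches $H_{\sigma0}$. Let $\beta$ be an infinite binary word with infinitely many 1s. Joining the roots along $\beta$ gives a ray $R_\beta$. By convexity, it has a tail in $H_\sigma$ for every prefix $\sigma$ of $\beta$.

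If $\beta$ extends $\sigma0$ and $\beta'$ extends $\sigma1$, then $r_{\sigma1}$ reaches $R_{\beta'}$ but not $R_\beta$. So these $2^{\aleph_0}$ rays have distinct ends. ∎

*Proof of Theorem 5.2.* The vertices are the pairs $(\sigma,n)$, where $\sigma$ is a finite sequence of natural numbers and $n\in\mathbb N$. The edges are

$$(\sigma,n)\to(\sigma m,j)\qquad\text{for all } m\ge n \text{ and all } j.$$

The graph is acyclic. Suppose $(\sigma,n)$ reaches a ray $R$. Then there are $m$ and $m'$ such that all first components on some tail of $R$ extend $\sigma mm'$. Every path from $(\sigma,n)$ to this tail meets the finite set $\{(\sigma m,j): j\le m'\}$. So no ray is dominated.

Fix an injection $e:\omega_1\to\{0,1\}^{\mathbb N}$ and a left inverse $d:\{0,1\}^{\mathbb N}\to\omega_1$. For an assignment $x$, put

$$\alpha_\sigma=d\big(x(\sigma,\cdot)\big),\qquad \lambda_\sigma=\sup_{\ell}\ \min_{m\ge\ell}\alpha_{\sigma m}.$$

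The ordinal $\lambda_\sigma$ is countable. For every $n$, it is determined by the $\alpha_{\sigma m}$ with $m\ge n$. We may therefore let $F_{(\sigma,n)}$ return the $n$th bit of $e(\lambda_\sigma+1)$.

In a solution, every $\sigma$ would satisfy

$$\alpha_\sigma=\lambda_\sigma+1>\min_m\alpha_{\sigma m}.$$

This fails where $\alpha_\sigma$ is least. So the graph is dangerous.

For the second claim, write this network as a ground program $P$, with one rule for each vertex $v$ and each input on which $F_v$ returns 1. By Proposition 3.1, $\Gamma(P)$ is acyclic and has neither a dominated ray nor a kernel. It has at most $2^{\aleph_0}$ vertices. ∎

[^1]: Some condition on directed paths through the sets $B_i$ is necessary. If weak connectivity sufficed, the graph with edges $a_i\to b_j$ for $i\le j$ would have such a minor, although it is rayless and acyclic and hence safe.
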